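\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dep}{depth}
\newtheorem{observation}{Observation}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{A short proof for stabbing disjoint segments with a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ pairwise disjoint segments in the plane, we want to select one endpoint of each so that the convex hull of the selected points has minimum or maximum perimeter or area.
D\'iaz-B\'a\~nez et al.~[Comput.\ Geom.\ 48(1), 14--29 (2015)] proved that these four problems can be solved in polynomial time.
We give a short, self-contained proof of their theorem.
Ordering the segments from front to back, as seen from the lowest vertex of the solution, singles out a nested family of pairs of its edges, and it is enough to test these pairs for feasibility.
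One recurrence then solves all four problems in $O(n^7)$ time, compared with the earlier bound of $O(n^9)$.
The proof also extends to point sets with pairwise disjoint convex hulls.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ closed segments in the plane.
Following D\'iaz-B\'a\~nez et al.~\cite{DKPPSS}, we say that a polygon \emph{stabs} $S$ if it contains an endpoint of every segment of $S$.
The \textsc{Stabbing Polygon Problem (SPP)} asks for an optimal such polygon, in the following sense.

\begin{definition}
A \emph{selection} is a set consisting of one endpoint of each segment of $S$.
The \textsc{MinPerSPP}, \textsc{MinAreaSPP}, \textsc{MaxPerSPP} and \textsc{MaxAreaSPP} ask for a selection whose convex hull has minimum perimeter, minimum area, maximum perimeter and maximum area, respectively.
\end{definition}

The first variant also yields a shortest stabbing polygon among all simple polygons, since any such polygon contains a selection, whose hull has no larger perimeter.

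For arbitrary segments, all four variants are NP-hard~\cite{DKPPSS,LK}.
The main theorem of~\cite{DKPPSS} is that they become polynomial when the segments are pairwise disjoint.
The difficulty is that a segment may meet the boundary of a polygon at two places far apart, so feasibility cannot be checked one edge at a time.
In this paper we show that the pairs of edges where this may happen can be read off from a single number attached to each edge.

\subsection{Related work}

Rappaport~\cite{R} studied shortest polygons that meet every segment, not necessarily at an endpoint.
Antoniadis et al.~\cite{ABKS} solved that problem in polynomial time, even for crossing segments.
L\"offler and van Kreveld~\cite{LK} considered largest convex hulls when any point of a segment may be selected.
They showed that the maximum is attained at endpoints, so their problems coincide with the two maximization variants above.

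Arkin et al.~\cite{ADKMPSY} gave a dynamic program for convex transversals of disjoint segments.
Its subproblems are bounded by two edges of the solution and by a polygonal path joining them, called a bridge.
The proof in~\cite{DKPPSS}, which is the only earlier proof of the theorem that we know, adapts this method.
It triangulates the unknown polygon around the segments that cross its boundary, and distinguishes several shapes of bridges and several ways of splitting them.
Maximization requires a second phase and modified splitting rules, and the extension to point sets requires further cases.

From~\cite{ADKMPSY,DKPPSS} we keep the idea of delimiting a subproblem by two edges.
Our other tools are classical.
Guessing the lowest vertex is a standard way to optimize over convex polygons; see Eppstein et al.~\cite{EORW}.
Lemma~\ref{lem:order} is the perspective form of the well-known depth order of disjoint convex sets; see Guibas and Yao~\cite{GY}.
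Splitting a sequence recursively at its minimum gives the Cartesian tree of Vuillemin~\cite{V}.
The recurrence is of the type used by Klincsek~\cite{K} for triangulating polygons, and is close in spirit to the work of Kolman and Pangr\'ac~\cite{KP} on paths avoiding nested forbidden pairs.
What we add is that the Cartesian tree of the depths of the edges exposes every conflict (Lemmas~\ref{lem:between} and~\ref{lem:local}).
This removes the need for bridges, triangulations and subproblem regions.

\subsection{Our results}

In Section~\ref{sec:segments} we solve the four variants for disjoint segments with one algorithm.
In Section~\ref{sec:islands} we extend it to islands of points.
Together, these sections reprove Theorems~1--3 of~\cite{DKPPSS} without using any result of that paper; see Table~\ref{tab:results}.
As in~\cite{DKPPSS}, we work in the real RAM model.
We allow collinear points and segments of length zero.

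\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & D\'iaz-B\'a\~nez et al.~\cite{DKPPSS} & This paper\\ \hline
Segments, minimization & $O(n^9)$ & $O(n^7)$ (Th.~\ref{thm:segments})\\
Segments, maximization & polynomial & $O(n^7)$ (Th.~\ref{thm:segments})\\
Islands, all four variants & polynomial & $O(c^3N^7)$ (Th.~\ref{thm:islands})\\ \hline
\end{tabular}
\vspace{3mm}
\caption{Running times for $n$ disjoint segments, and for disjoint islands with $N$ points in total and at most $c$ points each.}
\label{tab:results}
\end{table}

\section{Optimal selections for pairwise disjoint segments}\label{sec:segments}

Let the segments of $S$ be pairwise disjoint, and let $P$ be the set of their endpoints.
We choose coordinates so that no two points of $P$ have the same $y$-coordinate.
Hulls that degenerate to a point or a segment are found by brute force: there are $O(n^2)$ candidates, and each can be tested in $O(n)$ time.
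From now on, polygons are non-degenerate and their vertices are proper corners.

We guess the lowest selected point $r\in P$.
We delete the other endpoint of its segment, as well as all points of $P$ below $r$.
A segment that loses one endpoint shrinks to the remaining one, and if a segment loses both, we discard the guess.
The selections of the new instance are exactly the original selections with lowest point $r$.
Thus we may assume that $\{r\}$ is a member of $S$ and that all other members lie strictly above $r$.

\subsection{Ranking the segments}

For distinct $s,t\in S$, we say that $s$ \emph{hides} $t$ if $s$ meets the segment $rz$ for some $z\in t$.

\begin{lemma}\label{lem:order}
The members of $S$ can be given distinct ranks $0,\dots,n-1$ so that $\rank(s)<\rank(t)$ whenever $s$ hides $t$.
\end{lemma}

\begin{proof}
By topological sorting, it suffices to show that the relation has no cycle.
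Nothing hides $\{r\}$, so we consider only the other members.
Each of them is seen from $r$ in a closed interval of directions within $(0,\pi)$.
If $s$ hides $t$, then their intervals intersect, and any line strictly separating $s$ from $t$ has $r$ strictly on the side of $s$.
Hence every ray from $r$ that meets both meets $s$ first.
In particular, there is no cycle of length two.

Suppose there is a cycle, and take a shortest one.
Let $t$ be a member of it whose interval has the smallest upper end $\alpha$, and let $s$ and $u$ be its predecessor and successor.
The intervals of $s$ and $u$ intersect that of $t$ and do not end before $\alpha$, so they contain $\alpha$.
The ray in direction $\alpha$ therefore meets $s$, $t$ and $u$ in this order.
Then $s$ hides $u$, and skipping $t$ gives a shorter cycle.
\end{proof}

We fix such a ranking.
Since $\{r\}$ hides everything else, it has rank $0$.

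\subsection{Linked edges}

An \emph{edge} is a directed segment $e=uv$ joining two distinct points of $P$.
We write $H_e$ for the closed halfplane to its left, and measure its direction in $[0,2\pi)$ from the positive $x$-axis.
A \emph{chain} is a sequence of two or more edges, each starting where the previous one ends, with strictly increasing directions.
It is \emph{closed} if its first edge is $ru$ and its last edge is $vr$ with $u\neq v$.
Closed chains are exactly the counterclockwise boundaries of the convex polygons that have all their vertices in $P$ and have $r$ as a vertex.

The \emph{depth} of an edge $e$ is
\[
\dep(e)=\min\{\rank(s) : s\in S,\ s\cap e\neq\emptyset\}.
\]
It is well defined, because the endpoints of $e$ belong to $P$.
We sort all edges by increasing depth, breaking ties arbitrarily, and denote the resulting total order by $\prec$.

\begin{definition}\label{def:linked}
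Two edges $e,f$ of a chain are \emph{linked} if every edge $g$ strictly between them in the chain satisfies $g\succ e$ and $g\succ f$.
Two edges $e,f$ are \emph{compatible} if some selection contains their endpoints and lies in $H_e\cap H_f$.
Such a selection is a \emph{witness} for the pair.
\end{definition}

Compatibility can be tested in $O(n)$ time, one segment at a time.
Consecutive edges of a chain are always linked.
So are the first and last edges of a closed chain, since they are its only edges of depth $0$.

In the rest of this subsection, $Q$ is the convex polygon bounded by a closed chain $e_1,\dots,e_k$.
The following lemma is the key to the proof.

\begin{lemma}\label{lem:between}
Let $s\in S$ meet $e_i$ and $e_j$, and let $i<l<j$.
Then $\dep(e_l)\geq\rank(s)$, with equality if and only if $s$ meets $e_l$.
In particular, if $s$ meets no edge strictly between $e_i$ and $e_j$, then $e_i$ and $e_j$ are linked.
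\end{lemma}

\begin{proof}
Let $t\neq s$ be a member of $S$ that meets $e_l$.
Take $x\in s\cap e_i$, $z\in t\cap e_l$ and $y\in s\cap e_j$.
The points $r,x,z,y$ appear in this order on the boundary of the convex polygon $Q$, so the segments $rz$ and $xy$ intersect.
As $xy\subseteq s$, this means that $s$ hides $t$, and so $\rank(t)>\rank(s)$.
This proves the first claim.
The second follows because $e_i$ and $e_j$ have depth at most $\rank(s)$.
\end{proof}

\begin{observation}\label{obs:meets}
If all linked pairs of edges of $Q$ are compatible, then $Q$ meets every $s\in S$.
\end{observation}

\begin{proof}
Otherwise some line strictly separates $s$ from $Q$.
Let $e$ and $f$ be the edges at a vertex of $Q$ nearest to this line.
The wedge $H_e\cap H_f$ lies on the same side of the line as $Q$, so it misses $s$.
Hence $e$ and $f$ are linked but not compatible.
\end{proof}

\begin{lemma}\label{lem:local}
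The polygon $Q$ is the convex hull of a selection if and only if all linked pairs of its edges are compatible.
\end{lemma}

\begin{proof}
A selection with hull $Q$ is a witness for every pair of edges of $Q$.
Conversely, assume that all linked pairs are compatible, and let $s\in S$.

First, \emph{some endpoint of $s$ lies in $Q$}.
Suppose not.
Then $s$ contains no vertex of $Q$, since the only points of $P$ on $s$ are its endpoints.
By Observation~\ref{obs:meets}, $s$ meets $Q$.
So it enters $Q$ across one edge $e$, leaves across another edge $f$, and meets no further edge.
By Lemma~\ref{lem:between}, $e$ and $f$ are linked.
But one endpoint of $s$ lies outside $H_e$ and the other lies outside $H_f$, so the pair has no witness.

Second, \emph{at most one endpoint of $s$ is a vertex of $Q$}.
Suppose that $s$ joins two distinct vertices $a$ and $b$, with $a$ coming first along the chain.
Let $e$ be the edge leaving $a$, and $f$ the edge entering $b$.
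If $e=f$, then $e$ is not compatible with its neighbors, as no selection contains both $a$ and $b$.
Otherwise $s$ is a diagonal of $Q$ and meets no edge strictly between $e$ and $f$.
Then $e$ and $f$ are linked by Lemma~\ref{lem:between}, and they are not compatible for the same reason.

Now select from each segment the endpoint that is a vertex of $Q$ if there is one, and any endpoint in $Q$ otherwise.
This selection lies in $Q$ and contains all its vertices.
\end{proof}

\subsection{Subproblems}

Give each edge $g$ a real weight $w(g)$.
The \emph{inner} edges of a chain are all but the first and the last.
A chain is \emph{valid} if its first and last edges are linked and all its linked pairs are compatible.
For edges $e$ and $f$, let $T(e,f)$ be the minimum total weight of the inner edges of a valid chain with first edge $e$ and last edge $f$.
If there is no such chain, let $T(e,f)=+\infty$.
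This is the case, in particular, unless $e$ and $f$ are compatible and $e$ has smaller direction than $f$.

\begin{lemma}\label{lem:rec}
Let $e$ and $f$ be compatible, with $e$ of smaller direction than $f$.
Then $T(e,f)$ is the minimum of the following values:
\begin{itemize}
\item[(i)] $0$, provided that $f$ starts where $e$ ends;
\item[(ii)] $T(e,g)+w(g)+T(g,f)$, for each edge $g$ with $g\succ e$ and $g\succ f$ whose direction is strictly between those of $e$ and $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) accounts for the chain without inner edges.
Consider a valid chain from $e$ to $f$ that has inner edges, and let $g$ be the $\prec$-smallest of them.
Then $g$ is as in (ii), and it is linked with both $e$ and $f$.
So $g$ splits the chain into two valid chains.

Conversely, let $g$ be as in (ii), and join a valid chain from $e$ to $g$ with a valid chain from $g$ to $f$.
The result is a chain whose $\prec$-smallest inner edge is $g$, so $e$ and $f$ are linked.
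No other linked pair has $g$ strictly between its members, since one of them would be an inner edge smaller than $g$.
Hence every linked pair other than $e,f$ lies in one of the two parts, and the chain is valid.
\end{proof}

\subsection{Assembling the solution}

Let $w(uv)$ be the length of $uv$ for the \textsc{MinPerSPP}, and the area of the triangle $ruv$ for the \textsc{MinAreaSPP}.
The weight of a closed chain is then the perimeter or the area of its polygon.
For the maximization variants we negate the weights.

By Lemma~\ref{lem:local}, the valid closed chains are exactly the boundaries of the non-degenerate hulls of selections.
The optimum among them therefore has weight
\[
\min\{\,w(e)+T(e,f)+w(f) \;:\; e=ru,\ f=vr,\ u\neq v\,\}.
\]
The ranks and depths are computed in $O(n^3)$ time.
Using Lemma~\ref{lem:rec}, we fill in the $O(n^4)$ entries of $T$ by increasing difference of directions, in $O(n^2)$ time each.
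Backtracking gives an optimal polygon, and the last step of the proof of Lemma~\ref{lem:local} gives its selection.
Trying all $O(n)$ choices of $r$, and comparing with the degenerate hulls, we obtain the main result.

\begin{theorem}\label{thm:segments}
For $n$ pairwise disjoint segments, each of the \textsc{MinPerSPP}, \textsc{MinAreaSPP}, \textsc{MaxPerSPP} and \textsc{MaxAreaSPP} can be solved in $O(n^7)$ time and $O(n^4)$ space.
\end{theorem}

\section{Extension to islands}\label{sec:islands}

Now let $P$ be a set of $N$ points, partitioned into \emph{islands} of at most $c$ points each, with pairwise disjoint convex hulls.
A selection consists of one point of each island.
We treat degenerate hulls as before.
We then guess $r$, and delete the points below $r$ and the other points of its island, discarding the guess if an island becomes empty.
Let $S$ be the set of convex hulls of the remaining islands.
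Lemmas~\ref{lem:order} and~\ref{lem:between} and Observation~\ref{obs:meets} still hold, since their proofs use only that the members of $S$ are compact, convex and pairwise disjoint.

The new feature is that a member of $S$ may meet many edges of the polygon, and these edges must agree on its selected point.
To enforce this, we let each edge $e$ carry a \emph{mark}, which is a point of the island whose hull has rank $\dep(e)$.
Two marked edges are compatible if they have a witness, as in Definition~\ref{def:linked}, that also contains both marks.
The order $\prec$, and hence the notion of linked edges, ignores the marks.

\begin{lemma}\label{lem:marked}
The polygon $Q$ bounded by a closed chain is the convex hull of a selection if and only if its edges can be marked so that all linked pairs are compatible.
\end{lemma}

\begin{proof}
Given a selection with hull $Q$, we take all marks from it.
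It is then a witness for every pair.

Conversely, assume that all linked pairs are compatible.
Let $I$ be an island, and let $f_1,\dots,f_m$ be the edges of $Q$ that meet $\CH(I)$, in the order of the chain.
We claim that there is a point $p\in I$ such that each $f_j$ belongs to a linked pair with a witness containing $p$.
If $m=0$, any point of $I$ will do.
If $m=1$, we take $p$ from a witness for $f_1$ and one of its neighbors.
If $m\geq2$, then each pair $f_j,f_{j+1}$ is linked by Lemma~\ref{lem:between}.
Let $p_j$ be the point of $I$ in a witness for this pair.
For $1<j<m$, the same lemma gives $\dep(f_j)=\rank(\CH(I))$.
So the mark of $f_j$ lies in $I$, and it equals both $p_{j-1}$ and $p_j$.
Thus all the $p_j$ coincide, and the claim follows.

By the claim, $p\in H_{f_j}$ for all $j$.
Moreover, any vertex of $Q$ in $I$ is an endpoint of some $f_j$, and hence equals $p$.
It remains to show that $p\in Q$, for then the points $p$ of all islands form a selection with hull $Q$.
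By Observation~\ref{obs:meets}, there is a point $q\in\CH(I)\cap Q$.
If $p\notin Q$, then the segment from $q$ to $p$ leaves $Q$ at a point of some edge $e$ with $p\notin H_e$.
This segment lies in $\CH(I)$, so $e$ is one of the $f_j$, a contradiction.
\end{proof}

Lemma~\ref{lem:rec} and its proof apply unchanged to chains of marked edges.
There are $O(cN^2)$ marked edges, and compatibility is tested in $O(N)$ time.
For each of the $N$ choices of $r$, the table thus has $O(c^2N^4)$ entries, each computed in $O(cN^2)$ time.
This dominates the time needed for the ranks and depths.

\begin{theorem}\label{thm:islands}
For $N$ points partitioned into islands of size at most $c$ with pairwise disjoint convex hulls, each of the four variants of the \textsc{SPP} can be solved in $O(c^3N^7)$ time, and hence in time polynomial in $N$.
\end{theorem}

\end{document}
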